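\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\rd}{\bR^d}
\newcommand{\rdd}{\bR^{2d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Shift-invertibility and the atom at the origin]{Shift-invertible Wigner Distributions and the Metaplectic Atom at the Origin}
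\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cordero and Giacchi proved that a metaplectic Wigner distribution is shift-invertible exactly when it is a short-time Fourier transform, modulo a chirp, a linear change of variables and a metaplectic deformation of the window. We give a short proof, with the same explicit matrices, in which no symplectic matrix is factorized. It consists in evaluating the covariance formula at the origin, and it identifies the deformation operator as a multiple of the metaplectic atom at that point.

The same identity shows that metaplectic Gabor frames exist only in the shift-invertible case. We also recover the factorization of shift-invertible matrices and the characterizations of frames and of modulation spaces.
\end{abstract}

\subjclass[2010]{42C15, 42B35, 42A38}
\keywords{Short-time Fourier transform, metaplectic Wigner distributions, shift-invertibility, Gabor frames, modulation spaces}
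\maketitle

\section{Introduction}

Gabor frames and modulation spaces are both built on the \emph{time-frequency shifts} $\pi(x,\xi)g(t)=e^{2\pi i\xi\cdot t}g(t-x)$ and on their matrix coefficients, the \emph{short-time Fourier transform} (STFT)
\[
V_gf(z)=\la f,\pi(z)g\ra,\qquad z\in\rdd.
\]
Cordero and Rodino \cite{CR1} placed the STFT and the Wigner distribution in a single family, the \emph{metaplectic Wigner distributions}
\[
W_\cA(f,g)=\hat\cA(f\otimes\bar g),\qquad \hat\cA\in Mp(2d,\bR).
\]
When $f$ is replaced by $\pi(z)f$, the function $|W_\cA(f,g)|$ is translated by $E_\cA z$, where $E_\cA$ is a $2d\times 2d$ submatrix of $\cA$. One calls $W_\cA$ \emph{shift-invertible} if $\det(E_\cA)\neq0$. This condition arose in \cite{CR2,CG1} in the search for representations that can replace the STFT in the definition of modulation spaces.

Its meaning is explained by the main theorem of Cordero and Giacchi \cite[Corollary 4.4]{CG}:

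\smallskip
\noindent\emph{The shift-invertible distributions are exactly those of the form}
\begin{equation}\label{intro}
W_\cA(f,g)(z)=|\det(E_\cA)|^{-1/2}\,e^{\pi i E_\cA^{-1}z\cdot N_\cA E_\cA^{-1}z}\,V_{\widehat{\delta_\cA}g}f(E_\cA^{-1}z).
\end{equation}
\emph{Here $N_\cA$ is an explicit symmetric matrix, and the deformation operator $\widehat{\delta_\cA}$ is, up to a phase, the metaplectic operator of an explicit symplectic matrix $\delta_\cA$.}

\smallskip
The proof in \cite{CG} is a matrix computation. The block relations of $Sp(2d,\bR)$ show that an auxiliary matrix is symplectic. A further system of seven block relations gives a factorization of $\cA$ into four symplectic matrices. This is compared with a factorization of the matrix of the STFT, and is transferred to operators through a lifting theorem for tensor products and a formula for complex conjugation. The later paper \cite{CG2} relies on this argument; see \cite{CCGR} for a recent survey. A second route, due to Gr\"ochenig and Shafkulovska \cite{GS1,GS2}, starts from the pre-Iwasawa decomposition. It also covers the distributions that are not shift-invertible, but it depends on an auxiliary parameter, and more linear algebra is needed to reach the matrices in \eqref{intro}. The two routes are compared in \cite[Section 2]{GNS}, where it is pointed out that \eqref{intro} lacks a geometric explanation and that the symplecticity of $\delta_\cA$ is not obvious.

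In this paper we prove \eqref{intro} without decomposing $\cA$. We look only at the number $W_\cA(f,g)(0)$, which we write as $\la f,Kg\ra$. Shifting $f$ alone moves the point of evaluation, so $W_\cA$ is an STFT with window $Kg$. Shifting $f$ and $g$ so that the point does not move shows that $K$ intertwines time-frequency shifts, so $K$ is a multiple of a metaplectic operator. The matrices $N_\cA$ and $\delta_\cA$ are read off along the way. Apart from the definition of metaplectic operators and their continuity on the Schwartz class, the only tools are Moyal's identity and Schur's lemma.

The ingredients are known. The operator $K$ is one of the metaplectic atoms introduced in \cite{CG}. The covariance formula is used in \cite{CR2,CG1,CG}. Closest in spirit is \cite{GS3}, where a covariance property of this kind is shown to force a time-frequency representation to be metaplectic. Recovering a covariant map from its value at the origin is the classical device behind Frobenius reciprocity and the description of Cohen's class \cite[Section 4.5]{book}. Our contribution is the observation that this device gives all of \eqref{intro}, together with its converse.

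\medskip
\noindent\textbf{Outline.} Section \ref{sec:prel} fixes the notation and recalls the textbook facts we use. The proof is in Sections \ref{sec:atoms} and \ref{sec:main}: it consists of Lemma \ref{key} and Theorem \ref{main}. Sections \ref{sec:frames} and \ref{sec:mod} contain the consequences for frames and modulation spaces. Our deformation operator makes \eqref{intro} exact. In the Appendix we compute the constant phase by which it differs from the one in \cite{CG}.

\section{Preliminaries}\label{sec:prel}

\noindent\textbf{Notation.} Points of $\rdd$ are written $z=(z_1,z_2)$, $w=(w_1,w_2)$. The inner product $\la\cdot,\cdot\ra$ of $L^2$ is antilinear in the second entry, and the same symbol denotes its extension to $\cS\times\cS'$ and $\cS'\times\cS$. We set $\cF f(\xi)=\int f(t)e^{-2\pi i\xi\cdot t}dt$ and $\Phi_N(t)=e^{\pi it\cdot Nt}$. With $d\times d$ blocks,
\[
P=\begin{pmatrix}0&I\\0&0\end{pmatrix},\qquad Q=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad J=P-P^T,\qquad L=P+P^T.
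\]

\subsection{Time-frequency analysis tools}
In any dimension, the symmetric time-frequency shifts are $\rho(z)=e^{-\pi iz_1\cdot z_2}\pi(z)$. They act on $\cS$, $L^2$ and $\cS'$. Directly from the definition, $\rho(z)^*=\rho(z)^{-1}=\rho(-z)$, $\overline{\rho(z)g}=\rho(Qz)\bar g$, and
\begin{equation}\label{ccr}
\rho(z)\rho(w)=e^{-2\pi iz\cdot Jw}\rho(w)\rho(z).
\end{equation}
We need two standard facts.

\smallskip
\noindent\emph{Schur's lemma} \cite[Chapter 9]{book}. A bounded operator on $L^2(\rd)$ that commutes with every $\rho(z)$ is a multiple of the identity.

\smallskip
\noindent\emph{Moyal's identity} \cite[Corollary 3.2.2, Proposition 11.3.1]{book}. Let $f\in\cS(\rd)\setminus\{0\}$ and $h\in\cS'(\rd)$. Then $V_hf\in L^2(\rdd)$ if and only if $h\in L^2(\rd)$, and in this case $\norm{V_hf}_2=\norm f_2\norm h_2$. Indeed, $V_hf$ is obtained from $f\otimes\bar h$ by a volume-preserving linear change of variables and a partial Fourier transform.

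\subsection{Metaplectic operators}
The symplectic group $Sp(d,\bR)$ consists of the real $2d\times2d$ matrices $S$ with $S^TJS=J$. By the Stone--von Neumann theorem, each such $S$ has a \emph{lift}, that is, a unitary operator $\hat S$ on $L^2(\rd)$ with
\begin{equation}\label{lift}
\hat S\rho(z)=\rho(Sz)\hat S,\qquad z\in\rdd.
\end{equation}
Lifts are unique up to a unimodular constant, and they are topological automorphisms of $\cS(\rd)$ and $\cS'(\rd)$ \cite[Proposition 4.27]{Folland}. For example, $\cF$ is a lift of $J$. The metaplectic group $Mp(d,\bR)$ contains two lifts $\pm\hat S$ of each $S$. This normalization matters only in the Appendix.

\subsection{Metaplectic Wigner distributions}
Let $\hat\cA\in Mp(2d,\bR)$ be a lift of $\cA\in Sp(2d,\bR)$, and set $W_\cA(f,g)=\hat\cA(f\otimes\bar g)$. This sesquilinear map is continuous from $\cS(\rd)\times\cS(\rd)$ to $\cS(\rdd)$, and
\begin{equation}\label{norm}
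\norm{W_\cA(f,g)}_2=\norm f_2\norm g_2,\qquad f,g\in L^2(\rd).
\end{equation}
The $2d\times2d$ submatrices $E_\cA,\cE_\cA,F_\cA,\cF_\cA$ of \cite{CG} are defined by
\begin{equation}\label{blocks}
\cA(z_1,w_1,z_2,w_2)=(E_\cA z+\cE_\cA w,\ F_\cA z+\cF_\cA w),\qquad z,w\in\rdd,
\end{equation}
and $W_\cA$ is \textbf{shift-invertible} if $E_\cA$ is invertible. As in \cite{CG}, we put
\[
M_\cA=E_\cA^TF_\cA-P,\qquad N_\cA=M_\cA+L=E_\cA^TF_\cA+P^T.
\]
Both matrices are symmetric, because the symplectic condition on vectors with $w=0$ reads $E_\cA^TF_\cA-F_\cA^TE_\cA=J$. The proof of Theorem \ref{main} does not use this.

\section{Metaplectic atoms}\label{sec:atoms}

\begin{definition}[\cite{CG}]
For $z\in\rdd$, the \textbf{metaplectic atom} $\pi_\cA(z):\cS(\rd)\to\cS'(\rd)$ is the linear operator given by
\[
\la f,\pi_\cA(z)g\ra=W_\cA(f,g)(z),\qquad f,g\in\cS(\rd).
\]
\end{definition}

The definition makes sense because the right-hand side is a continuous sesquilinear form on $\cS(\rd)$. We write $K=\pi_\cA(0)$. The following identity holds whether or not $W_\cA$ is shift-invertible.

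\begin{lemma}\label{key}
Let $f,g\in\cS(\rd)$ and $z,w\in\rdd$. Set $X=E_\cA z+\cE_\cA Qw$ and $\Xi=F_\cA z+\cF_\cA Qw$. Then
\begin{equation}\label{origin}
\la f,\rho(z)K\rho(-w)g\ra=e^{-\pi iX\cdot\Xi}\,W_\cA(f,g)(X).
\end{equation}
In particular,
\begin{equation}\label{stft}
W_\cA(f,g)(E_\cA z)=\Phi_{N_\cA}(z)\,V_{Kg}f(z).
\end{equation}
\end{lemma}

\begin{proof}
We have $\rho(z)f\otimes\overline{\rho(w)g}=\rho(z_1,w_1,z_2,-w_2)(f\otimes\bar g)$. Replace $(z,w)$ by $(-z,-w)$ and apply $\hat\cA$. By \eqref{lift} and \eqref{blocks}, we obtain the covariance formula
\[
W_\cA(\rho(-z)f,\rho(-w)g)=\rho(-X,-\Xi)W_\cA(f,g).
\]
Its value at the origin is \eqref{origin}. For $w=0$ the left-hand side of \eqref{origin} is $e^{\pi iz_1\cdot z_2}V_{Kg}f(z)$. Since $E_\cA z\cdot F_\cA z+z_1\cdot z_2=z\cdot N_\cA z$, this gives \eqref{stft}.
\end{proof}

\section{Shift-invertibility seen from the origin}\label{sec:main}

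\begin{theorem}\label{main}
For a metaplectic Wigner distribution $W_\cA$, the following are equivalent:\\
(i) $W_\cA$ is shift-invertible;\\
(ii) there are $E\in GL(2d,\bR)$, $N\in\bR^{2d\times2d}$ and a lift $\hat S$ of some $S\in Sp(d,\bR)$ such that, for all $f,g\in L^2(\rd)$,
\begin{equation}\label{formula}
W_\cA(f,g)(z)=|\det(E)|^{-1/2}\,\Phi_N(E^{-1}z)\,V_{\hat Sg}f(E^{-1}z);
\end{equation}
(iii) $\pi_\cA(0)$ maps $\cS(\rd)$ into $L^2(\rd)$.

In this case the matrix $\delta_\cA:=-E_\cA^{-1}\cE_\cA Q$ is symplectic, the operator
\[
\widehat{\delta_\cA}:=|\det(E_\cA)|^{1/2}\,\pi_\cA(0)
\]
extends to a lift of $\delta_\cA$, and \eqref{formula} holds with $E=E_\cA$, $N=N_\cA$ and $\hat S=\widehat{\delta_\cA}$.
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$. By \eqref{norm}, the left-hand side of \eqref{stft} has $L^2$ norm $|\det(E_\cA)|^{-1/2}\norm f_2\norm g_2$. By Moyal's identity, $Kg\in L^2(\rd)$ and $U=|\det(E_\cA)|^{1/2}K$ extends to an isometry of $L^2(\rd)$.

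Now choose $z=\delta_\cA w$ in \eqref{origin}. Then $X=0$, and the right-hand side is $\la f,Kg\ra$. Hence, on $\cS(\rd)$ and by density on $L^2(\rd)$,
\begin{equation}\label{intertwine}
U\rho(w)=\rho(\delta_\cA w)U,\qquad w\in\rdd.
\end{equation}
Apply $U$ to \eqref{ccr}, move it to the right by \eqref{intertwine}, and compare with \eqref{ccr} for the pair $\delta_\cA z,\delta_\cA w$. Since $U\neq0$, the bilinear form $\delta_\cA z\cdot J\delta_\cA w-z\cdot Jw$ takes only integer values, so it vanishes. Thus $\delta_\cA$ is symplectic. If $U_0$ is any lift of $\delta_\cA$, the isometry $U_0^{-1}U$ commutes with every $\rho(w)$, and by Schur's lemma it is a unimodular constant. So $U$ is itself a lift of $\delta_\cA$.

For Schwartz functions, \eqref{stft} is now \eqref{formula} with $E=E_\cA$, $N=N_\cA$, $\hat S=U$. Both sides are bounded sesquilinear maps from $L^2(\rd)\times L^2(\rd)$ to $L^2(\rdd)$, so they agree for all $f,g\in L^2(\rd)$. This also proves the last assertion of the theorem.

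$(ii)\Rightarrow(iii)$. For $f,g\in\cS(\rd)$ both sides of \eqref{formula} are continuous, and $z=0$ gives $K=|\det(E)|^{-1/2}\hat S$.

$(iii)\Rightarrow(i)$. Tensor products span a dense subspace of $\cS(\rdd)$, and $\hat\cA$ is an automorphism of $\cS(\rdd)$. So $W_\cA(f,g)(0)\neq0$ for some $f,g\in\cS(\rd)$. The function $z\mapsto W_\cA(f,g)(E_\cA z)$ is then continuous, nonzero, and invariant under translations by $\ker(E_\cA)$. It belongs to $L^2(\rdd)$ by \eqref{stft} and Moyal's identity. Therefore $\ker(E_\cA)=\{0\}$.
\end{proof}

\begin{remark}
The proof explains why $\delta_\cA$ is symplectic. The pairs $(\delta_\cA w,w)$ are exactly the shifts of $(f,g)$ that act on $W_\cA(f,g)$ as pure modulations. Modulations commute, so the commutation factor produced by $f$ must cancel the conjugate one produced by $g$.
\end{remark}

The remaining assertions of \cite[Corollary 4.4]{CG} concern the atoms.

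\begin{corollary}\label{atoms}
If $W_\cA$ is shift-invertible, then for every $z\in\rdd$
\[
\pi_\cA(z)=|\det(E_\cA)|^{-1/2}\,\Phi_{-N_\cA}(E_\cA^{-1}z)\,\pi(E_\cA^{-1}z)\,\widehat{\delta_\cA}.
\]
Hence $|\det(E_\cA)|^{1/2}\pi_\cA(z)$ is unitary on $L^2(\rd)$ and is a topological automorphism of $\cS(\rd)$ and of $\cS'(\rd)$.
\end{corollary}

\begin{proof}
The formula restates \eqref{formula}. Time-frequency shifts and lifts have all three properties.
\end{proof}

\begin{remark}\label{compare}
In \cite{CG} the deformation operator is written as $\cF\widehat{\overline{G_\cA}}$, where $G_\cA=LE_\cA^{-1}\cE_\cA$ and $\overline{G_\cA}=QG_\cA Q$. The matrix $G_\cA=-L\delta_\cA Q$ is symplectic, since $L^TJL=Q^TJQ=-J$. Moreover $QL=J$, so $J\overline{G_\cA}=\delta_\cA$. Thus $\cF\widehat{\overline{G_\cA}}$ and our $\widehat{\delta_\cA}$ are lifts of the same matrix, and they agree up to a unimodular constant. Its value is given in Proposition \ref{phase}.
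\end{remark}

The factorization \cite[Theorem 4.3]{CG}, on which the original proof rests, is now a consequence. For $E$ invertible and $C$ symmetric, consider the symplectic matrices
\[
\cD_E=\begin{pmatrix}E^{-1}&0\\0&E^T\end{pmatrix},\qquad V_C=\begin{pmatrix}I&0\\C&I\end{pmatrix}.
\]
For $G\in Sp(d,\bR)$, let $\Lift(G)\in Sp(2d,\bR)$ act on $(z_1,w_1,z_2,w_2)$ by fixing $z$ and replacing $w$ with $Gw$.

\begin{corollary}
If $W_\cA$ is shift-invertible, then $\cA=\cD_{E_\cA^{-1}}V_{M_\cA}V_L^T\Lift(G_\cA)$.
\end{corollary}

\begin{proof}
Call the product $\cB$. Since $V_L^T(z_1,w_1,z_2,w_2)=(z+Lw,(z_2,w_2))$, the first half of $\cB(z_1,w_1,z_2,w_2)$ is $E_\cA(z+LG_\cA w)=E_\cA z+\cE_\cA w$. So the symplectic matrix $\cA\cB^{-1}$ has upper block row $(I\ \ 0)$, and it equals $V_C$ for some $C$. For $w=0$ the second half is $E_\cA^{-T}(M_\cA+P)z=F_\cA z$. Hence $V_C$ fixes every vector $(E_\cA z,F_\cA z)$. This means $CE_\cA=0$, so $C=0$.
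\end{proof}

\section{Metaplectic Gabor frames}\label{sec:frames}

Let $g\in L^2(\rd)$, let $\Lambda\subset\rdd$ be discrete, and write $\cG(g,\Lambda)=\{\pi(\lambda)g\}_{\lambda\in\Lambda}$. The system $\cG_\cA(g,\Lambda)=\{\pi_\cA(\lambda)g\}_{\lambda\in\Lambda}$ is defined in \cite[Definition 6.1]{CG} whenever all the atoms extend to bounded operators on $L^2(\rd)$. It is a \textbf{metaplectic Gabor frame} with bounds $A,B>0$ if
\[
A\norm f_2^2\leq\sum_{\lambda\in\Lambda}|\la f,\pi_\cA(\lambda)g\ra|^2\leq B\norm f_2^2,\qquad f\in L^2(\rd).
\]
The next statement is \cite[Theorem 6.4]{CG}, except that shift-invertibility is no longer a hypothesis.

\begin{corollary}
Suppose that the atoms of $W_\cA$ are bounded on $L^2(\rd)$. Then $W_\cA$ is shift-invertible and, with $a=|\det(E_\cA)|$, the following are equivalent:\\
(i) $\cG_\cA(g,\Lambda)$ is a frame with bounds $A,B$;\\
(ii) $\cG(\widehat{\delta_\cA}g,E_\cA^{-1}\Lambda)$ is a frame with bounds $aA,aB$;\\
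(iii) $\cG(g,-Q\cE_\cA^{-1}\Lambda)$ is a frame with bounds $aA,aB$.
\end{corollary}

\begin{proof}
Theorem \ref{main} gives shift-invertibility. So $\cE_\cA=-E_\cA\delta_\cA Q$ is invertible, and $\delta_\cA^{-1}E_\cA^{-1}=-Q\cE_\cA^{-1}$. By Corollary \ref{atoms} and \eqref{intertwine},
\[
a\,|\la f,\pi_\cA(\lambda)g\ra|^2=|\la f,\pi(E_\cA^{-1}\lambda)\widehat{\delta_\cA}g\ra|^2=|\la\widehat{\delta_\cA}^{-1}f,\pi(-Q\cE_\cA^{-1}\lambda)g\ra|^2.
\]
Sum over $\lambda$ and use that $\widehat{\delta_\cA}$ is unitary.
\end{proof}

\section{Characterization of modulation spaces}\label{sec:mod}

For completeness we deduce \cite[Theorem 7.1]{CG}, in the same way as in that paper. Since the windows are Schwartz functions, we take a positive continuous weight $m$ on $\rdd$ with $m(z+w)\leq C(1+|z|)^sm(w)$ for some $C,s>0$. For $0<p,q\leq\infty$, let $\norm H_{L^{p,q}_m}$ be the $L^q$ quasi-norm in $z_2$ of the $L^p$ quasi-norm in $z_1$ of $mH$. The modulation space $M^{p,q}_m(\rd)$ consists of the $f\in\cS'(\rd)$ for which $\norm f_{M^{p,q}_m}=\norm{V_gf}_{L^{p,q}_m}$ is finite. All windows $g\in\cS(\rd)\setminus\{0\}$ give equivalent quasi-norms \cite{GaSa,book}. We write $\asymp$ for equivalence up to constants.

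\begin{corollary}
Let $W_\cA$ be shift-invertible, $m\circ E_\cA\asymp m$ and $g\in\cS(\rd)\setminus\{0\}$. If $p=q$, or if $E_\cA$ is block upper triangular, then
\[
\norm{W_\cA(f,g)}_{L^{p,q}_m}\asymp\norm f_{M^{p,q}_m},\qquad f\in\cS'(\rd).
\]
\end{corollary}

\begin{proof}
Formula \eqref{formula} extends to $f\in\cS'(\rd)$ by weak-$*$ continuity. Under either hypothesis, composition with $E_\cA^{-1}$ multiplies the unweighted $L^{p,q}$ quasi-norm by a constant. For $p=q$ this is one change of variables; in the triangular case, change variables first in $z_1$ and then in $z_2$. Hence the left-hand side is a constant multiple of the $L^{p,q}_{m\circ E_\cA}$ quasi-norm of $V_{\widehat{\delta_\cA}g}f$. Finally, $\widehat{\delta_\cA}g\in\cS(\rd)\setminus\{0\}$.
\end{proof}

\appendix
\section{}

We compute the constant in Remark \ref{compare} by testing on a Gaussian. The group $Mp(n,\bR)$ is generated by $i^{-n/2}\cF$, the multiplications by $\Phi_C$ with $C$ real symmetric, and the dilations $f\mapsto\det(E)^{1/2}f(E\,\cdot)$, with either square root. Let $\hat S\in Mp(n,\bR)$ lift $S=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$, and let $Z$ be complex symmetric with $\operatorname{Im}Z>0$. Then $A+BZ$ is invertible and
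\begin{equation}\label{gauss}
\hat S\Phi_Z=\kappa\,\Phi_{(C+DZ)(A+BZ)^{-1}},\qquad\kappa^2=\det(A+BZ)^{-1}.
\end{equation}
This is the classical formula of \cite[Section 4.5]{Folland}, written in our conventions. It holds for the generators and is preserved under composition.

\begin{proposition}\label{phase}
Let $W_\cA$ be shift-invertible, with $\hat\cA\in Mp(2d,\bR)$, and let $\hat S\in Mp(d,\bR)$ lift $S=\overline{G_\cA}$. Then $\widehat{\delta_\cA}=c\,\cF\hat S$ with $c^2=\sgn\det(E_\cA)$.
\end{proposition}

\begin{proof}
Let $A,B,C,D$ be the blocks of $S$. Put $\varphi=\Phi_{iI}$ and $\Delta=\det(A+D+iB-iC)$. Since $\cF\varphi=\varphi$, formula \eqref{gauss} and the Gaussian integral give
\[
\la\cF\hat S\varphi,\varphi\ra^2=\det(A+iB)^{-1}\det\big(I-i(C+iD)(A+iB)^{-1}\big)^{-1}=\Delta^{-1}.
\]
Next, $\cE_\cA=-E_\cA JSQ$. By \eqref{blocks}, the upper $2d\times2d$ blocks $\mathbf A,\mathbf B$ of $\cA$ therefore satisfy
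\[
\mathbf A+i\mathbf B=E_\cA\begin{pmatrix}I&-C+iD\\iI&A-iB\end{pmatrix},\qquad\det(\mathbf A+i\mathbf B)=\det(E_\cA)\,\overline\Delta.
\]
Applying \eqref{gauss} to $\hat\cA(\varphi\otimes\varphi)$, we get
\[
\la\widehat{\delta_\cA}\varphi,\varphi\ra^2=|\det(E_\cA)|\;\overline{W_\cA(\varphi,\varphi)(0)}^{\,2}=\sgn\det(E_\cA)\,\Delta^{-1}.
\]
Comparing the two squares gives the value of $c^2$.
\end{proof}

So, with the window $\cF\widehat{\overline{G_\cA}}g$, formula \eqref{intro} holds up to $\pm1$ if $\det(E_\cA)>0$ and up to $\pm i$ if $\det(E_\cA)<0$. Equivalently, it holds up to a sign, as stated in \cite{CG}, once the dilation by $E_\cA^{-1}$ is normalized as an element of $Mp(2d,\bR)$.

\end{document}
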